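\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\E{\mathbb E}
\newcommand\al{\alpha}
\newcommand\Ga{\Gamma}
\newcommand\la{\lambda}
\newcommand\La{\Lambda}
\newcommand\om{\omega}
\newcommand\Om{\Omega}
\newcommand\Oms{\Omega_{\mathrm s}}
\newcommand\Omf{\Omega_{\mathrm f}}
\newcommand\F{\mathcal F}
\newcommand\LL{\mathcal L}
\newcommand\one{\mathbf 1}
\newcommand\z{{(z,z')}}
\newcommand\tr{\operatorname{Tr}}
\newcommand\const{\operatorname{const}}
\renewcommand\Im{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

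\begin{document}

\title[The Palm hierarchy and the gamma kernel measures]{The Palm hierarchy characterizes the gamma kernel measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The gamma kernel measures $M^{(z,z')}$ are determinantal measures on the subsets of a one-dimensional lattice. Bufetov and Olshanski proved that each one-point Palm measure of $M^{(z,z')}$ is obtained from the translated measure $M^{(z+1,z'+1)}$ by multiplication by a normalized multiplicative functional.

We compute the normalizing constant and prove the converse: with this constant, the relation has no solution other than $M^{(z,z')}$. If the constants are left free, the solutions are exactly the translated z-measures on partitions and a one-parameter deformation of $M^{(z,z')}$. The proof classifies all Gibbs measures of the underlying lattice log-gas.

We also find the exact densities for conditioning on any finite set of particles and holes, and we show that gamma kernel measures with distinct parameters are mutually singular. The last result answers a question of Olshanski.
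\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Determinantal measures and Palm measures}

Let $\Z'=\Z+\frac12$, let $\Z'_\pm$ be its positive and negative halves, and let $\Om=\{0,1\}^{\Z'}$ be the compact space of all subsets $\om\subseteq\Z'$. Points of $\om$ are called particles and the other sites are called holes. An operator $0\le K\le1$ on $\ell^2(\Z')$ defines a \emph{determinantal measure} $M[K]$ on $\Om$, under which a finite set $S$ lies in $\om$ with probability $\det[K(x,y)]_{x,y\in S}$; see \cite{Ly}.

We use two operations on measures. The \emph{translate} $\tau M$ is the image of $M$ under $\om\mapsto\om-1$. For $p\in\Z'$, the measure $R_pM$ is obtained by restricting $M$ to $\{\om:p\in\om\}$ and deleting the particle $p$. Thus $R_pM$ is the \emph{reduced Palm measure} at $p$, multiplied by $M\{p\in\om\}$.

\subsection{The gamma kernel measures}

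Throughout the paper $\z$ is an \emph{admissible} pair: either $z'=\bar z\notin\R$, or $z,z'\in(\ell,\ell+1)$ for some $\ell\in\Z$. Put $\al=-z-\frac12$, $\al'=-z'-\frac12$ and
$$
q(x)=(x-\al)(x-\al'),\qquad w(x)=\frac1{\Ga(\frac12-x-z)\Ga(\frac12-x-z')}.
$$
Both functions are positive on $\Z'$, and $w(x+1)=q(x)w(x)$.

The \emph{gamma kernel measure} $M^\z$ is the determinantal measure with the kernel \eqref{gamma} below. Borodin and Olshanski \cite{BO-gamma} obtained it as the limit, as $\xi\to1$, of the z-measures $M^\z_\xi$ on partitions. One has $\tau M^\z=M^{(z+1,z'+1)}$. As shown in \cite{Ols-2011}, the measure $M^\z$ is carried by the set of \emph{sparse} configurations
$$
\Oms=\Big\{\om:\ \sum_{x\in\om^\circ}|x|^{-1}<\infty\Big\},\qquad \om^\circ:=\om\,\triangle\,\Z'_-.
$$
Each $\om\in\Oms$ is the zero set of the entire function
\begin{equation}\label{E}
E_\om(u)=\frac{\sqrt\pi}{\Ga(u+\frac12)}\prod_{x\in\om\cap\Z'_+}\Big(1-\frac ux\Big)\prod_{y\in\Z'_-\setminus\om}\Big(1-\frac uy\Big)^{-1}.
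\end{equation}
We set
\begin{equation}\label{Lambda}
\La_p(\om)=\frac{w(p)\,E_\om(p)^2}{E_\om(\al)E_\om(\al')},\qquad p\in\Z'.
\end{equation}
This is positive if $p\notin\om$ and zero otherwise. Up to a factor independent of $\om$, it is the multiplicative functional $\check\Psi_{p;z,z'}$ of \cite{BuO}, built from the function $a_p(x)=(x-p)^2/q(x)$.

The main theorem of Bufetov and Olshanski \cite{BuO} says that $M=M^\z$ satisfies the \emph{Palm relation}
\begin{equation}\label{Palm}
R_pM=c_p\,\La_p\cdot\tau M\qquad\text{for all }p\in\Z',
\end{equation}
where the constants $c_p>0$ are determined implicitly by normalization. We regard \eqref{Palm} as an equation for an unknown probability measure $M$ and find all its solutions.

\subsection{A family of spectral projections}

For $\xi>0$ put $b(x)=\sqrt{\xi q(x)}$ and consider the difference operator
$$
D_\xi f(x)=b(x)f(x+1)+b(x-1)f(x-1)-\big((1+\xi)x+\xi(z+z')\big)f(x).
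$$
By Carleman's criterion it is essentially selfadjoint on finitely supported functions. We use the same symbol for its closure. Let
\begin{align*}
I_\xi&=(1-\xi)\Z, & \kappa(\xi,r)&=\xi^{r/(1-\xi)}\qquad(0<\xi<1),\\
I_1&=\R, & \kappa(1,r)&=e^{-r},
\end{align*}
and define
$$
K_{\xi,r}=\one_{(r,\infty)}(D_\xi),\qquad M_{\xi,r}=M[K_{\xi,r}],\qquad 0<\xi\le1,\quad r\in I_\xi.
$$
For $\xi<1$ these measures are translates of z-measures, and $M_{1,0}=M^\z$; see Section \ref{s2}. The measures $M_{1,r}$ are two-sided relatives of the discrete Laguerre ensembles of \cite{BO-ASEP}.

\subsection{The main result}

Our main result, Theorem \ref{main}, is the following.

\smallskip

\emph{A probability measure $M$ on $\Oms$ satisfies \eqref{Palm} with some constants $c_p>0$ if and only if it is one of the measures $M_{\xi,r}$, and then $c_p=\kappa(\xi,r)\,\xi^{p+1/2}$. In particular,
$$
R_pM^\z=\La_p\cdot M^{(z+1,z'+1)}\qquad\text{for all }p\in\Z',
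$$
and $M^\z$ is the only solution of \eqref{Palm} with $c_p\equiv1$.}

\smallskip

The measure $M$ is not assumed to be determinantal or ergodic, and there is no moment condition. Sparseness is what makes the products in \eqref{E} converge. Four further results accompany the theorem.

\smallskip

$\bullet$ The Gibbs measures on $\Oms$ with the same conditional distributions as $M^\z$ are exactly the mixtures of the measures $M_{1,r}$ (Theorem \ref{gibbs}).

$\bullet$ One may drop sparseness and renormalize the products. The only new solutions are then carried by the countable set of finite modifications of $\Z'_+$ (Theorem \ref{general}).

$\bullet$ Condition $M^\z$ on $m$ particles and $n$ holes, and reverse the states of these sites. The result has a density with respect to $M^{(z+m-n,z'+m-n)}$, which we give with its constant (Theorem \ref{higher}).

$\bullet$ Gamma kernel measures with distinct unordered pairs of parameters are mutually singular (Theorem \ref{disjoint}). Hence each of these conditioned measures is singular to all gamma kernel measures but one. The question of disjointness was raised by Olshanski \cite[\S0.3]{Ols-2011}, and we know of no earlier answer.

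\subsection{Earlier work and the method}

Bufetov found Palm hierarchies for the Bessel and confluent hypergeometric kernels \cite{Bu-Bessel,Bu-confl}. Lazag \cite{La} described Palm measures of the z-measures and of the gamma process by means of Christoffel deformations. The quasi-invariance of $M^\z$ under finitary permutations, with its cocycle, is due to Olshanski \cite{Ols-2011}; see \cite{Bu-quasi,Bu-cond} for general integrable kernels. These papers start from the measure and derive relations for it. Converse results have recently been proved for the $\mathrm{Sine}_\beta$ process, starting from the Gibbs property \cite{As,CL} or from loop equations \cite{BH}. They concern a different model and are not used here.

We obtain the constant by a limit from the z-measures, in the topology on $\Oms$ introduced in \cite{Ols-2011}. For the converse we attach to each configuration its Lagrange interpolation matrix $T$ and prove the identity $\LL T=TD_\xi-D_\xi T$, where $\LL$ is a reversible jump operator. On partitions, $\LL$ generates the dynamics of \cite{BO-Markov}, up to a time change, and its rates come from Kerov's transition measures \cite{Ke}. Reversibility turns the identity into an inequality which forces the correlation operator to be a spectral projection. This last step is modelled on the description of ground states of free fermions \cite{BR}. The link between quasi-invariant measures and fermionic states is developed in \cite{Ols-2020}.

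\section{Preliminaries}\label{s2}

\subsection{The z-measures and the gamma kernel}

Identify a partition $\la$ with the configuration $\om(\la)=\{\la_i-i+\frac12:i\ge1\}$. For $0<\xi<1$, the z-measure is the probability measure
$$
M^\z_\xi(\la)=(1-\xi)^{zz'}\xi^{|\la|}(z)_\la(z')_\la\Big(\frac{\dim\la}{|\la|!}\Big)^2,\qquad (z)_\la=\prod_{(i,j)\in\la}(z+j-i).
$$
Write $\Delta$ for the Vandermonde product. Suppose that $\om(\la)=\{x_1,\dots,x_n\}\cup\{x<-n\}$ with all $x_i>-n$. The Frobenius formula for $\dim\la$ gives
\begin{equation}\label{vand}
M^\z_\xi(\la)=C_n\,\Delta(x_1,\dots,x_n)^2\prod_{i=1}^n\frac{\xi^{x_i}w(x_i)}{\Ga(x_i+n+\frac12)^2},
\end{equation}
with $C_n$ independent of $\la$.

The gamma kernel is the projection kernel
\begin{equation}\label{gamma}
K^\z(x,y)=\frac{\sin\pi z\,\sin\pi z'}{\pi\sin\pi(z-z')}\cdot\frac{A(x)/A(y)-A(y)/A(x)}{x-y},
\end{equation}
where $A(x)=\Ga(x-\al)/\sqrt{\Ga(x-\al)\Ga(x-\al')}$. For $x=y$ or $z=z'$ it is defined by continuity. Under $M^\z$, the probability that $x\in\om^\circ$ is $O(|x|^{-1})$ \cite[Corollary 1.6]{Ols-2011}.

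We quote the following facts from \cite{BO-Meixner,Ols-2008}. They are collected in \cite[\S1.4]{Ols-2011}.

\begin{proposition}\label{known}
For $0<\xi<1$ the spectrum of $D_\xi$ is simple and equal to $(1-\xi)\Z'$, and $M_{\xi,0}=M^\z_\xi$. The spectrum of $D_1$ is purely continuous and equal to $\R$, and $M_{1,0}=M^\z$.
\end{proposition}

Replacing $\z$ by $(z+N,z'+N)$, $N\in\Z$, turns the matrix $D_\xi(x,y)$ into $D_\xi(x+N,y+N)+N(1-\xi)\delta_{xy}$. Hence
\begin{equation}\label{translate}
M_{\xi,-N(1-\xi)}=\tau^{-N}M_\xi^{(z+N,z'+N)}\qquad(\xi<1).
\end{equation}
For the same reason, $\tau^NM_{1,r}$ is the measure $M_{1,r}$ for the parameters $(z+N,z'+N)$. We also note that
\begin{equation}\label{invert}
D_\xi=\xi D_{1/\xi}+(1-\xi)(z+z').
\end{equation}

\subsection{The functions $E_\om$}

Let $B_n=\Z'\cap(-n,n)$ and $P_{n,\om}(u)=\prod_{x\in\om\cap B_n}(1-u/x)$. By Euler's limit formula for the gamma function,
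\begin{equation}\label{Elim}
E_\om(u)=\lim_{n\to\infty}e^{d_nu}P_{n,\om}(u),\qquad d_n=-\log n.
\end{equation}
Consequently
\begin{align}
E_{\om\cup p}(u)&=(1-u/p)E_\om(u)\qquad(p\notin\om),\label{E1}\\
E_{\om+1}(u+1)&=E_{\om+1}(1)\,E_\om(u).\label{E2}
\end{align}
For \eqref{E2}, observe that $P_{n,\om+1}(u+1)/P_{n,\om+1}(1)$ differs from $P_{n,\om}(u)$ by at most two factors, which tend to $1$. We often omit the index $\om$.

With the metric $\sum_{x\in\om\triangle\om'}|x|^{-1}$, the set $\Oms$ is a Polish space. Translations, the change of state of one site, and the functions $\La_p$ are continuous on it.

Next, put
$$
G(t)=\frac{E(t-1)}{E(t)},\qquad H(t)=\frac{E(t+1)}{E(t)}=\frac1{G(t+1)}.
$$
Let $\Im t>0$. By \eqref{Elim}, $\arg G(t)$ is the sum of the angles under which the intervals $[x,x+1]$, $x\in\om$, are seen from $t$. This sum lies in $[0,\pi]$. So $G$ and $-H$ are real meromorphic Herglotz functions. In particular,
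$$
\mu_y:=\frac{E(y+1)}{E'(y)}\ge0,\qquad \nu_y:=-\frac{E(y-1)}{E'(y)}\ge0\qquad(y\in\om).
$$
We put $\mu_y=\nu_y=0$ for $y\notin\om$. From \eqref{E} and dominated convergence, $G(is)/(is)\to1$ and $isH(is)\to1$ as $s\to+\infty$. The Nevanlinna representations therefore read
\begin{equation}\label{nev}
\begin{aligned}
H(t)&=\sum_y\frac{\mu_y}{t-y}, &&\sum_y\mu_y=1,\\
G(t)&=t+G(0)+\sum_y\nu_y\Big(\frac1{y-t}-\frac1y\Big), &&\sum_y\frac{\nu_y}{y^2}<\infty.
\end{aligned}
\end{equation}

\section{The constant in the Palm relation}

\subsection{A uniform estimate}

\begin{lemma}\label{tail}
For each $r_0>0$ there is a constant $C$ such that
$$
\sum_{|x|>n}|x|^{-1}M_{\xi,r}\{x\in\om^\circ\}\le Cn^{-1/2}
$$
whenever $n\ge1$, $\frac12\le\xi<1$, $r\in I_\xi$ and $|r|\le r_0$.
\end{lemma}

\begin{proof}
All functions are real, and all constants are uniform in $\xi$. Write $D=D_\xi$, $b_0=b(-\frac12)$ and $f_\pm=f\one_{\Z'_\pm}$. If $f$ lies in the domain of $D$, then so does $f_\pm$, and $\|Df_\pm\|\le\|Df\|+b_0\|f\|$. We have $b(x)=\sqrt\xi\,|x|+O(1)$ and $2\sqrt\xi\le1+\xi$. Completing squares, we get
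\begin{equation}\label{form}
\pm(Df_\pm,f_\pm)\le C_0\|f_\pm\|^2-\sum_xb(x)\big(f_\pm(x+1)\mp f_\pm(x)\big)^2.
\end{equation}
This holds first for finitely supported $f$, and then on the whole domain by Fatou's lemma. Let $r_1=\max(r_0,C_0+1)$.

Let $f$ be a unit vector in the range of $\one_{[-r_1,r_1]}(D)$. Then the sum in \eqref{form} is bounded by a constant. Given $x>0$, there is a site $y\in[x,x+\sqrt x]$ with $f(y)^2\le x^{-1/2}$. Since $b(x)\ge\const\cdot|x|$, the Cauchy--Schwarz inequality gives $(|f(x)|-|f(y)|)^2\le\const\cdot x^{-1/2}$. The case $x<0$ is symmetric. Taking the supremum over $f$, we obtain
$$
\one_{[-r_1,r_1]}(D)(x,x)\le\const\cdot|x|^{-1/2}.
$$

Now let $Df=tf$ with $t>r_1$. Then $(Df_+,f_+)=t\|f_+\|^2-b_0f(-\frac12)f(\frac12)$, so \eqref{form} gives $\|f_+\|^2\le b_0|f(-\frac12)f(\frac12)|$. Summing over orthonormal eigenfunctions, we find
$$
\sum_{x>0}\one_{(r_1,\infty)}(D)(x,x)\le b_0,\quad\text{and likewise}\quad\sum_{x<0}\one_{(-\infty,-r_1)}(D)(x,x)\le b_0.
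$$
The probability in the lemma equals $K_{\xi,r}(x,x)$ for $x>0$ and $1-K_{\xi,r}(x,x)$ for $x<0$. The three bounds give the claim.
\end{proof}

\subsection{The relation for the measures $M_{\xi,r}$}

\begin{theorem}\label{exist}
For $0<\xi\le1$ and $r\in I_\xi$, the measure $M_{\xi,r}$ is carried by $\Oms$ and satisfies \eqref{Palm} with $c_p=\kappa(\xi,r)\,\xi^{p+1/2}$.
\end{theorem}

\begin{proof}
\emph{Step} 1. Let $M=M^\z_\xi$ with $\xi<1$. Both sides of \eqref{Palm} are carried by the configurations $\om$ such that $p\notin\om$ and $\om+1$ is a partition. Given such an $\om$, take $n>|p|$ so large that $\om=\{y_1,\dots,y_{n-1}\}\cup\{x<-n\}$ with all $y_i>-n$. Apply \eqref{vand} to the $n$-tuples $(y_1,\dots,y_{n-1},p)$ and $(y_1+1,\dots,y_{n-1}+1,\frac12-n)$. This gives
$$
\frac{M(\om\cup p)}{M(\om+1)}=\xi^{p+1/2}\,\frac{w(p)\prod_i(p-y_i)^2}{\Ga(p+n+\frac12)^2\;w(\frac12-n)\prod_iq(y_i)}.
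$$
The function $E_\om(u)$ is proportional to $\prod_i(u-y_i)/\Ga(u+n+\frac12)$. So the right-hand side equals $\xi^{p+1/2}\La_p(\om)$, as required.

By \eqref{E2}, the quantity $\La_p(\om)$ does not change when $(z,z',p,\om)$ is replaced by $(z+N,z'+N,p-N,\om-N)$. Thus the measure \eqref{translate} satisfies \eqref{Palm} with $c_p=\xi^{p-N+1/2}$. This settles the case $\xi<1$.

\smallskip

\emph{Step} 2. Given $r\in\R$, choose $\xi_k\uparrow1$ and $r_k\in I_{\xi_k}$ with $r_k\to r$. Then $\kappa(\xi_k,r_k)\to e^{-r}$. The operators $D_{\xi_k}-r_k$ converge to $D_1-r$ on a common core, and $r$ is not an eigenvalue of $D_1$. Hence $K_{\xi_k,r_k}\to K_{1,r}$ strongly \cite[Chapter VIII, \S1]{Ka}, and $M_{\xi_k,r_k}\to M_{1,r}$ weakly on $\Om$.

A subset of $\Oms$ on which $\sum_{x\in\om^\circ,|x|>n}|x|^{-1}\to0$ uniformly is relatively compact. By Lemma \ref{tail} and Markov's inequality, our sequence of measures is tight on $\Oms$. Therefore $M_{1,r}(\Oms)=1$, and the convergence holds weakly on $\Oms$.

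The relation \eqref{Palm} is equivalent to the identities
$$
\int\one_{p\in\om}\,F(\om\setminus p)\,M(d\om)=c_p\int(F\La_p)(\om-1)\,M(d\om),\qquad F=\frac{F_0}{1+\La_p},
$$
where $F_0$ ranges over the bounded continuous functions on $\Oms$. Both integrands are bounded and continuous, so we may pass to the limit.
\end{proof}

\section{Gibbs measures}

\subsection{From the Palm relation to the Gibbs property}

\begin{definition}
Let $v$ be a positive function on $\Z'$. A probability measure $M$ on $\Oms$ is \emph{Gibbs with weight $v$} if
\begin{equation}\label{G}
v(p')E_\om(p')^2\cdot R_pM=v(p)E_\om(p)^2\cdot R_{p'}M\qquad\text{for all }p,p'\in\Z'.
\end{equation}
\end{definition}

A Gibbs measure is quasi-invariant under finitary permutations of $\Z'$. It is not carried by $\{\varnothing,\Z'\}$, so every event $\{p\in\om,\ p'\notin\om\}$ with $p\ne p'$ has positive probability. Hence the measure determines its weight up to a constant factor. We write $v_\xi(x)=\xi^xw(x)$.

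\begin{lemma}\label{weights}
If a probability measure $M$ on $\Oms$ satisfies \eqref{Palm}, then $c_p=c\,\xi^{p+1/2}$ for some $c,\xi>0$, and $M$ is Gibbs with weight $v_\xi$.
\end{lemma}

\begin{proof}
Clearly $M$ is Gibbs with weight $v(p)=c_pw(p)$. By \eqref{E2}, the measure $\tau M$ is then Gibbs with weight $v(p+1)$. On the other hand, for $p\ne p'$, \eqref{Palm} and \eqref{E1} give
$$
R_{p'}R_pM=c_p\,\frac{(p-p')^2}{q(p')}\,\La_p\cdot R_{p'}\tau M.
$$
The left-hand side is symmetric in $p,p'$. This says that $\tau M$ is Gibbs with weight $v(p)q(p)$. Hence $v(p+1)=\xi q(p)v(p)$ for some $\xi>0$, that is, $c_{p+1}=\xi c_p$.
\end{proof}

In the rest of this section $\xi>0$ is arbitrary, $v=v_\xi$, $D=D_\xi$, and $\E$ is the expectation with respect to a Gibbs measure $M$ with weight $v$. Note that $v(x+1)=b(x)^2v(x)$. We work in the real space $\ell^2(\Z')$.

\subsection{The interpolation matrix}

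For $x,y\in\Z'$ set
$$
T_\om(x,y)=\sqrt{\frac{v(x)}{v(y)}}\;\frac{E_\om(u)}{(u-y)E'_\om(y)}\bigg|_{u=x}\quad\text{if }y\in\om,
$$
and $T_\om(x,y)=0$ if $y\notin\om$. Let $\F_n$ be the $\sigma$-algebra generated by $\eta=\om\setminus B_n$ and $m=|\om\cap B_n|$. These $\sigma$-algebras decrease; let $\F_\infty$ be their intersection. Let $\Pi_n=\Pi_n(\om)$ be the orthogonal projection onto the $m$-dimensional space
$$
L=\{\one_{B_n}\sqrt v\,E_\eta\,h:\ h\text{ is a polynomial of degree less than }m\}.
$$
The next lemma is a standard computation for finite determinantal measures; compare \cite{Ly} and \cite[\S5]{Ols-2020}.

\begin{lemma}\label{moments}
Given $\F_n$, the configuration $\om\cap B_n$ is determinantal with kernel $\Pi_n$. For $f,g,f_1,g_1$ supported in $B_n$,
\begin{align*}
\E[(Tf,g)\mid\F_n]&=(\Pi_nf,g),\\
\E[(Tf,g)(Tf_1,g_1)\mid\F_n]&=(\Pi_nf,g)(\Pi_nf_1,g_1)+(\Pi_ng,g_1)((1-\Pi_n)f,f_1).
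\end{align*}
In particular, $\E\,T(x,y)^2\le2$ for all $x,y$.
\end{lemma}

\begin{proof}
By \eqref{G} and \eqref{E1}, the conditional probability that $\om\cap B_n$ is a given $m$-point set $S$ is proportional to $\Delta(S)^2\prod_{x\in S}v(x)E_\eta(x)^2$. Let $U$ be a $B_n\times m$ matrix whose columns form an orthonormal basis of $L$, and let $U_S$ consist of its rows indexed by $S$. Then this probability equals $(\det U_S)^2$, which proves the first claim.

The $B_n\times B_n$ block of $T$ sends $f$ to the element of $L$ that agrees with $f$ on $S$, namely to $UU_S^{-1}(f|_S)$. So for any $B_n\times B_n$ matrix $a$,
$$
\det((1+ta)U)_S=\det U_S\cdot\big(1+t\tr(aT)+O(t^2)\big).
$$
The Cauchy--Binet formula gives
$$
\sum_S\det((1+ta)U)_S\,\det((1+t_1a_1)U)_S=\det\big(U^*(1+t_1a_1^*)(1+ta)U\big).
$$
Compare the coefficients of $t$ and of $tt_1$. We find that $\tr(aT)$ has conditional mean $\tr(a\Pi_n)$, and that its conditional covariance with $\tr(a_1T)$ is $\tr(\Pi_na_1^*(1-\Pi_n)a)$. Now take $a=fg^*$ and $a_1=f_1g_1^*$.
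\end{proof}

By the reverse martingale theorem, $\Pi_n(x,y)=\E[T(x,y)\mid\F_n]$ converges almost surely. The limit is the matrix of an $\F_\infty$-measurable operator $\Pi$ with $0\le\Pi\le1$. Letting $n\to\infty$ in the lemma, we obtain the following.

\begin{corollary}\label{limit}
Given $\F_\infty$, the law of $\om$ is $M[\Pi]$. The two formulas of Lemma \ref{moments} hold for finitely supported functions with $\F_\infty$ and $\Pi$ in place of $\F_n$ and $\Pi_n$.
\end{corollary}

\subsection{The jump operator}

For $j\in\Z'$ let $\sigma_j$ exchange the states of the sites $j$ and $j+1$, and write $\nabla_jF=F\circ\sigma_j-F$. Put
$$
\beta_j=b(j)\big(T(j+1,j)+T(j,j+1)\big)=\xi q(j)\mu_j+\nu_{j+1},\qquad \LL F=\sum_j\beta_j\nabla_jF.
$$
Thus a particle at $y$ jumps to the right at rate $\xi q(y)\mu_y$ and to the left at rate $\nu_y$. Each rate vanishes when the target is occupied. We use $\LL$ only as a pointwise expression and do not construct a Markov process.

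The rates are reversible:
\begin{equation}\label{rev}
\sigma_j\ \text{ maps the measure }\ \xi q(j)\mu_j\cdot M\ \text{ to }\ \nu_{j+1}\cdot M.
\end{equation}
Indeed, let $\eta$ contain neither $j$ nor $j+1$, and set $\theta=b(j)E_\eta(j+1)/E_\eta(j)>0$. Then $\beta_j(\eta\cup j)=b(j)\theta$ and $\beta_j(\eta\cup(j+1))=b(j)/\theta$. On such $\eta$ we have $R_{j+1}M=\theta^2R_jM$ by \eqref{G}, and \eqref{rev} follows.

\begin{proposition}\label{lax}
For every $\om\in\Oms$ and $x,y\in\Z'$,
$$
\LL\,T(x,y)=(TD-DT)(x,y).
$$
\end{proposition}

\begin{proof}
Let $\Phi(u,t)=E(u)/((u-t)E(t))$, where $u,t\notin\Z'$ and $u-t\notin\Z$. By \eqref{E1}, a jump from $y$ to $y\pm1$ multiplies $\Phi(u,t)$ by
\begin{equation}\label{factor}
1\pm\frac{u-t}{(u-y)(t\mp1-y)}.
\end{equation}
From \eqref{nev}, and because $q$ is a monic quadratic polynomial,
\begin{align*}
\sum_y\frac{q(y)\mu_y}{(u-y)(s-y)}&=1-\frac{q(u)H(u)-q(s)H(s)}{u-s},\\
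-\sum_y\frac{\nu_y}{(u-y)(s-y)}&=1-\frac{G(u)-G(s)}{u-s}.
\end{align*}
Both series converge absolutely and locally uniformly. Take $s=t-1$ in the first and $s=t+1$ in the second. The result is
\begin{multline*}
\LL\Phi(u,t)=(1+\xi)(u-t)\Phi(u,t)-\xi q(u)\Phi(u+1,t)-\Phi(u-1,t)\\
+\xi q(t-1)\Phi(u,t-1)+\Phi(u,t+1).
\end{multline*}
Now fix $x,y\in\Z'$. Divide by $(2\pi i)^2(u-x)$ and integrate over $|t-y|=\frac14$, then over $|u-x|=\frac13$. This turns $\Phi(u,t)$ into $\ell(x,y):=\sqrt{v(y)/v(x)}\,T(x,y)$, and gives
\begin{multline*}
\LL\ell(x,y)=(1+\xi)(x-y)\ell(x,y)-b(x)^2\ell(x+1,y)-\ell(x-1,y)\\
+b(y-1)^2\ell(x,y-1)+\ell(x,y+1).
\end{multline*}
It remains to multiply by $\sqrt{v(x)/v(y)}$ and use $v(x+1)=b(x)^2v(x)$.
\end{proof}

\begin{lemma}\label{ground}
Almost surely, for all finitely supported $f$ and $g$,
\begin{align}
(\Pi Df,g)&=(\Pi f,Dg),\label{comm}\\
(\Pi g,g)\,((1-\Pi)f,Df)&\le(\Pi g,Dg)\,((1-\Pi)f,f).\label{ineq}
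\end{align}
\end{lemma}

\begin{proof}
It suffices to treat a fixed pair $f,g$, since pairs with rational values form a countable set. Let $F=(Tf,g)$. By Proposition \ref{lax}, $\LL F=(TDf,g)-(Tf,Dg)$. By Lemma \ref{moments}, the functions $F$, $\LL F$ and $\beta_j$ lie in $L^2(M)$.

We claim that the series $\sum_j\beta_j\nabla_jF$ converges absolutely in $L^1(M)$. Each term is integrable, because $\beta_j\cdot M$ is $\sigma_j$-invariant by \eqref{rev}. Let $\bar F=\sum_{x,y}|g(x)T(x,y)f(y)|$. For large $|j|$, \eqref{factor} gives $|\nabla_jF|\le Cj^{-2}\bar F$ with $C$ independent of $\om$. Using \eqref{rev} again,
$$
\E\big[\beta_j|\nabla_jF|\big]=2\xi q(j)\,\E\big[\mu_j|\nabla_jF|\big]\le C'\,\E[\mu_j\bar F].
$$
Since $\sum_j\mu_j=1$, the claim follows.

Let $X\in\F_\infty$, so that $X$ is invariant under every $\sigma_j$. For a bounded nondecreasing function $\chi$, reversibility gives
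$$
\E[\one_X\chi(F)\LL F]=-\frac12\sum_j\E\big[\one_X\,\beta_j\,\nabla_j\chi(F)\,\nabla_jF\big]\le0.
$$
Taking $\chi=\pm1$, we get $\E[\LL F\mid\F_\infty]=0$. Taking truncations of the identity and using dominated convergence, we get $\E[F\,\LL F\mid\F_\infty]\le0$. By Corollary \ref{limit}, these are \eqref{comm} and \eqref{ineq}.
\end{proof}

\subsection{Classification of Gibbs measures}

\begin{theorem}\label{gibbs}
For $\xi>1$ there is no Gibbs measure with weight $v_\xi$. For $0<\xi\le1$, the Gibbs measures with weight $v_\xi$ are exactly the mixtures of the measures $M_{\xi,r}$, $r\in I_\xi$. Moreover, for each such $M$ there is an $\F_\infty$-measurable function $\varrho$ with values in $I_\xi$ such that the law of $\om$ given $\F_\infty$ is $M_{\xi,\varrho}$.
\end{theorem}

\begin{proof}
The mixtures are Gibbs by Theorem \ref{exist}, because \eqref{G} is linear in $M$. Conversely, let $M$ be Gibbs.

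\smallskip

\emph{Step} 1. Fix a realization of $\Pi$ satisfying Lemma \ref{ground}. The finitely supported functions form a core for $D$. So \eqref{comm} shows that $\Pi$ preserves the domain of $D$ and commutes with $D$, hence with its spectral projections. Also \eqref{ineq} extends to all $f,g$ in the domain.

Let $s<t$. Take $g$ and $f$ with bounded spectral supports, contained in $(-\infty,s]$ and $[t,\infty)$ respectively. Then
$$
(\Pi g,Dg)\le s\,(\Pi g,g),\qquad ((1-\Pi)f,Df)\ge t\,((1-\Pi)f,f),
$$
and \eqref{ineq} forces $(\Pi g,g)((1-\Pi)f,f)=0$. Therefore
$$
\Pi\,\one_{(-\infty,s]}(D)=0\qquad\text{or}\qquad(1-\Pi)\,\one_{[t,\infty)}(D)=0.
$$
Let $r\in[-\infty,\infty]$ be the supremum of those $s$ for which the first equality holds. It is an $\F_\infty$-measurable function of $\om$, and
\begin{equation}\label{sandwich}
\one_{(r,\infty)}(D)\le\Pi\le\one_{[r,\infty)}(D).
\end{equation}
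The values $r=\pm\infty$ have probability zero, since $M[0]$ and $M[1]$ are the point masses at $\varnothing$ and $\Z'$, which are not sparse.

\smallskip

\emph{Step} 2. If $\xi=1$, then $D$ has no eigenvalues and $\Pi=K_{1,r}$. Corollary \ref{limit} gives the claim with $\varrho=r$.

If $\xi<1$, the two projections in \eqref{sandwich} belong to the family $K_{\xi,\cdot}$ and differ by an operator of rank at most one. Minors are affine along a rank one direction, so $M[\Pi]$ is a convex combination of the two corresponding measures. Thus $M$ is a mixture of the measures \eqref{translate}. These are carried by distinct orbits of the finitary permutations, and we let $\varrho$ label the orbit.

If $\xi>1$, then \eqref{invert} and the same argument show that $M$ is a mixture of the measures $M_{1/\xi,r}$. So $M$ is Gibbs with weight $v_{1/\xi}$ as well as $v_\xi$. This is impossible, as the two weights are not proportional.
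\end{proof}

\section{Solutions of the Palm relation}

\subsection{Measures on sparse configurations}

\begin{theorem}\label{main}
Let $\z$ be admissible and let $c_p>0$, $p\in\Z'$. The relation \eqref{Palm} has a solution among probability measures on $\Oms$ if and only if
$$
c_p=\kappa(\xi,r)\,\xi^{p+1/2}\qquad\text{for some }0<\xi\le1,\ r\in I_\xi.
$$
The solution is then unique and equals $M_{\xi,r}$. In particular, $M^\z$ is the unique solution for $c_p\equiv1$.
\end{theorem}

\begin{proof}
Existence is Theorem \ref{exist}. Let $M$ be a solution. By Lemma \ref{weights}, $c_p=c\,\xi^{p+1/2}$ and $M$ is Gibbs with weight $v_\xi$. By Theorem \ref{gibbs}, $\xi\le1$ and the law of $\om$ given $\F_\infty$ is $M_{\xi,\varrho}$. Averaging Theorem \ref{exist} over $\varrho$, we get
$$
R_pM=\xi^{p+1/2}\La_p\cdot\tau\big(\kappa(\xi,\varrho)\cdot M\big).
$$
Compare this with \eqref{Palm}. The sets $\{\La_p>0\}$ cover $\Oms$, so $\kappa(\xi,\varrho)=c$ almost surely. Since $\kappa(\xi,\cdot)$ is injective, $\varrho$ is almost surely a constant $r$, and $M=M_{\xi,r}$.
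\end{proof}

Applying this proof to $M=M_{1,r}$, we see that $\varrho=r$ almost surely. The projections $\Pi_n(\om)$ do not depend on $r$, so we obtain the following.

\begin{corollary}
For $M_{1,r}$-almost every $\om$, the conditional kernels $\Pi_n(\om)$ converge entrywise to $K_{1,r}$. The measures $M_{1,r}$, $r\in\R$, are pairwise singular, and each is ergodic under finitary permutations.
\end{corollary}

\subsection{Measures on arbitrary configurations}

In \cite{BuO} the density is also written as a limit of normalized finite products. In that form the relation makes sense on all of $\Om$. As is usual for infinite products, we require the limit to be nonzero when no factor vanishes. Let $\Omf$ be the countable set of configurations that differ from $\Z'_+$ at finitely many sites.

\begin{theorem}\label{general}
Let $M$ be a probability measure on $\Om$. Suppose that for every $p\in\Z'$ we have $R_pM=\Psi_p\cdot\tau M\ne0$, where
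$$
\Psi_p(\om)=\lim_{n\to\infty}C_{p,n}\prod_{x\in\om\cap B_n}a_p(x)\quad\text{in $\tau M$-probability}
$$
for some constants $C_{p,n}>0$, and $\Psi_p>0$ almost everywhere on $\{p\notin\om\}$. Then either $M$ is one of the measures $M_{\xi,r}$, or $M(\Omf)=1$.
\end{theorem}

\begin{proof}
\emph{Step} 1. We first construct the functions $E_\om$. On $\{p,p'\notin\om\}$ the measures $R_pM$ and $R_{p'}M$ are both equivalent to $\tau M$. Hence $M$ and $\tau M$ are quasi-invariant under finitary permutations. The hypothesis also gives the following.

\smallskip

$(*)$ If $\Z'$ is an atom of $M$, then every $\Z'\setminus p$ is an atom of $\tau M$. If $\varnothing$ is an atom of $M$, then so is every $\{p\}$.

\smallskip

Pass to a subsequence of $n$ along which all the limits hold almost surely. Put $s_n(\om)=\sum_{x\in\om\cap B_n}1/x$ and $k_p=2p-\al-\al'$. For every $\om$,
$$
e^{us_n}P_{n,\om}(u)\to\widehat E(u):=\prod_{x\in\om}(1-u/x)e^{u/x},
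$$
and therefore
$$
e^{k_ps_n}\prod_{x\in\om\cap B_n}a_p(x)\to\frac{\widehat E(p)^2}{\widehat E(\al)\widehat E(\al')}.
$$
Fix $p_0$ with $k_{p_0}\ne0$ and set $d_n=k_{p_0}^{-1}\log C_{p_0,n}$. Let $\Om_*$ be the set on which $\gamma(\om)=\lim(d_n-s_n(\om))$ exists and is finite. It is invariant under translations and finite modifications, and it contains $\tau M$-almost every $\om$ with $p_0\notin\om$. By quasi-invariance and $(*)$, it carries $\tau M$, and hence $M$.

On $\Om_*$ define $E_\om(u)=e^{\gamma u}\widehat E(u)$. This is \eqref{Elim} with the new sequence $d_n$. Hence \eqref{E1}, \eqref{E2} and the Herglotz property of $G$ and $-H$ remain true. Define $\La_p$ by \eqref{Lambda}. Then $e^{k_pd_n}\prod_{x\in\om\cap B_n}a_p(x)\to\La_p/w(p)$, so $\Psi_p=c_p\La_p$ with constants $c_p>0$.

The proofs of Lemma \ref{weights}, Lemma \ref{moments} and \eqref{rev} used only \eqref{E1}, \eqref{E2} and the fact that $M$ is not carried by $\{\varnothing,\Z'\}$. So these three statements hold in the present setting, for some $\xi>0$.

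\smallskip

\emph{Step} 2. We have
$$
\sum_y\frac{\nu_y}{1+y^2}\le\Im G(i)\le Ce^{-\gamma}
$$
with an absolute constant $C$, since $\widehat E(i-1)/\widehat E(i)$ is bounded on $\Om$. A jump changes $\gamma$ by at most $4$. Hence \eqref{rev} gives, for every real $a$,
$$
\xi\,\E\Big[\one_{\gamma\ge a}\sum_j\mu_j\Big]\le\E\Big[\one_{\gamma\ge a-4}\sum_j\frac{\nu_{j+1}}{q(j)}\Big]<\infty.
$$
Together with Lemma \ref{moments}, this shows that almost surely
\begin{equation}\label{apriori}
\sum_y\mu_y<\infty,\qquad\sum_{x,y}\frac{T(x,y)^2}{x^2y^2}<\infty.
\end{equation}
Fix $\om\notin\{\varnothing,\Z'\}$ satisfying \eqref{apriori}. Then
$$
H(t)=h_0-h_1t+\sum_y\frac{\mu_y}{t-y},\qquad h_0\in\R,\quad h_1\ge0.
$$

\emph{Step} 3. Suppose that $h_0=h_1=0$. Then $sH(is-\frac12)$ is bounded for $s\ge1$. By \eqref{Elim},
$$
\bigg|\frac{H(is-\frac12)}{H(i-\frac12)}\bigg|^2=\prod_{x\in\om}\varphi_s(x),\qquad\varphi_s(x)=\frac{s^2+(x-\frac12)^2}{s^2+(x+\frac12)^2}\cdot\frac{1+(x+\frac12)^2}{1+(x-\frac12)^2}.
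$$
Here $\varphi_s(-x)=1/\varphi_s(x)$, and the product of $\varphi_s$ over $\Z'_-$ telescopes to $s^{-2}$. So $\prod_{x\in\om^\circ}\varphi_s(|x|)$ is bounded in $s$. As $s$ grows from $1$ to $\infty$, the factor $\varphi_s(|x|)$ increases from $1$ to $1+2|x|/(1+(|x|-\frac12)^2)$. Hence $\om\in\Oms$.

\smallskip

\emph{Step} 4. Suppose that $(h_0,h_1)\ne(0,0)$. For a large fixed $s$ we then have $|H|\ge\varepsilon>0$ on the line $\Im t=s$. Since $E(t+1)=H(t)E(t)$, there are constants $C_1,C_2>0$ with
$$
|E(x+is)|\ge C_1\varepsilon^{x}\quad(x\in\Z'_+),\qquad|E(y+is)|\le C_2\,\varepsilon^{y}\quad(y\in\Z'_-).
$$
The product formula for $E$ gives
$$
|E(x+is)|\le\frac{\sinh\pi s}{\pi s}\,|E(x)|\quad(x\in\Z'\setminus\om),\qquad|E(y+is)|\ge s|E'(y)|\quad(y\in\om).
$$
The weight $v_\xi$ grows faster than any exponential at $+\infty$ and decays faster than any exponential at $-\infty$. So $|T(x,y)|$ grows faster than any exponential if $y$ is a fixed particle and $x\to+\infty$ along holes. The same holds if $x$ is a fixed hole and $y\to-\infty$ along particles. By \eqref{apriori}, there are only finitely many positive holes and negative particles. Hence $\om\in\Omf$.

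\smallskip

\emph{Step} 5. We have shown that $M$ is carried by $\Oms\cup\Omf\cup\{\varnothing,\Z'\}$. By $(*)$, the last two points have no mass. On $\Oms$ the sequence $s_n+\log n$ converges, and on $\Omf$ the sequence $s_n-\log n$ converges. So $\Om_*$ meets only one of these two sets. If it meets $\Oms$, then $d_n+\log n$ converges, and the present $\La_p$ is a constant multiple of the original one. Theorem \ref{main} then applies.
\end{proof}

\section{The full hierarchy and disjointness}

\subsection{Conditioning on particles and holes}

Let $P,Q\subset\Z'$ be disjoint finite sets and $k=|P|-|Q|$. Define $R_{P,Q}M$ by restricting $M$ to $\{\om:P\subseteq\om,\ Q\cap\om=\varnothing\}$ and taking the image under $\om\mapsto(\om\setminus P)\cup Q$. Define positive functions $Z_j$, $j\in\Z$, on $\Oms$ by
$$
Z_0=1,\qquad Z_{j+1}=Z_j\cdot E(\al-j)E(\al'-j).
$$
If $P\cap\om=\varnothing$ and $Q\subseteq\om$, put
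$$
\La_{P,Q}(\om)=\frac1{Z_k(\om)}\cdot\frac{\Delta(P)^2\Delta(Q)^2}{\prod_{p\in P,\,y\in Q}(p-y)^2}\cdot\frac{\prod_{p\in P}w(p)E_\om(p)^2}{\prod_{y\in Q}w(y)E'_\om(y)^2}.
$$
For all other $\om$ put $\La_{P,Q}(\om)=0$.

\begin{theorem}\label{higher}
For every $r\in\R$ we have $R_{P,Q}M_{1,r}=e^{-kr}\La_{P,Q}\cdot\tau^kM_{1,r}$. In particular,
$$
R_{P,Q}M^\z=\La_{P,Q}\cdot M^{(z+k,z'+k)}.
$$
\end{theorem}

\begin{proof}
Write $M_j=\tau^jM_{1,r}$. Theorem \ref{exist} for the parameters $(z+j,z'+j)$ says that
$$
R_xM_j=e^{-r}\La_x^{(j)}\cdot M_{j+1},\qquad\La^{(j)}_x=w(x+j)E(x)^2Z_j/Z_{j+1}.
$$
Equivalently, the restriction of $M_{j+1}$ to $\{x\notin\om\}$ is $e^r(\La_x^{(j)})^{-1}R_xM_j$. By induction on $|P|+|Q|$, it suffices to check that, for $x\notin P\cup Q\cup\om$,
\begin{align*}
\La_{P\cup x,Q}(\om)&=\La_{P,Q}(\om\cup x)\,\La_x^{(k)}(\om),\\
\La_{P,Q\cup x}(\om\cup x)&=\La_{P,Q}(\om)\big/\La_x^{(k-1)}(\om).
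\end{align*}
From \eqref{E1} we have $E'_{\om\cup x}(x)=-E_\om(x)/x$ and $Z_j(\om\cup x)=x^{-2j}Z_j(\om)\,w(x+j)/w(x)$. Hence
$$
\La_{P,Q}(\om\cup x)=\La_{P,Q}(\om)\,\frac{w(x)}{w(x+k)}\,\frac{\prod_{p\in P}(x-p)^2}{\prod_{y\in Q}(x-y)^2}.
$$
Both identities follow by substitution.
\end{proof}

\subsection{Disjointness of the gamma kernel measures}

\begin{theorem}\label{disjoint}
If $\z$ and $(\zeta,\zeta')$ are admissible and differ as unordered pairs, then $M^\z$ and $M^{(\zeta,\zeta')}$ are mutually singular.

Consequently, for any admissible pairs, $R_{P,Q}M^\z$ is absolutely continuous with respect to $M^{(\zeta,\zeta')}$ if $\{\zeta,\zeta'\}=\{z+k,z'+k\}$, and is singular to it otherwise.
\end{theorem}

\begin{proof}
The second claim follows from the first and Theorem \ref{higher}. Suppose that $M=M^\z$ and $M'=M^{(\zeta,\zeta')}$ are not mutually singular, and write $K=K^\z$.

\smallskip

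\emph{Step} 1. Both measures are trivial on the tail $\sigma$-algebra \cite[Theorem 7.15]{Ly}, so they agree on it. By the reverse martingale theorem, the total variation distance between the two laws of $\om\setminus B_n$ tends to $0$.

For a compact interval $J\subset\R\setminus\{0\}$ let $N_n(J)=|\om^\circ\cap nJ|$. Under either measure its mean is bounded in $n$. By Hadamard's inequality, applied to the kernel or to its complement, so are all its moments. Hence, for disjoint $J$ and $J'$, the covariances of $N_n(J)$ and $N_n(J')$ under $M$ and under $M'$ differ by $o(1)$. Up to a sign, the covariance under $M$ is $\sum_{x\in nJ,\,y\in nJ'}K(x,y)^2$.

\smallskip

\emph{Step} 2. We compute the limit of these sums, which is the tail limit of \cite[\S6]{BO-gamma}. Put $\delta=z-z'$ and $\sigma=(z+z')/2\in\R$. By Stirling's formula and the reflection formula,
$$
A(x)^2\sim x^\delta\quad(x\to+\infty),\qquad A(x)^2\sim\frac{\sin\pi z'}{\sin\pi z}\,|x|^\delta\quad(x\to-\infty).
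$$
Let $x\to+\infty$ and $y\to\pm\infty$ with $x/|y|\to e^t$. Then $(x-y)^2K(x,y)^2\to f_\pm(t)^2$, where
\begin{align*}
f_+(t)&=\frac{2\sin\pi z\,\sin\pi z'}{\pi}\cdot\frac{\sinh(\delta t/2)}{\sin\pi\delta},\\
f_-(t)&=\frac{\sqrt{\sin\pi z\,\sin\pi z'}}{\pi}\Big(\cos\pi\sigma\,\frac{\cosh(\delta t/2)}{\cos(\pi\delta/2)}+\sin\pi\sigma\,\frac{\sinh(\delta t/2)}{\sin(\pi\delta/2)}\Big).
\end{align*}
For $\delta=0$ these formulas are read as limits. They then follow from
$$
|(x-y)K(x,y)|=\pi^{-2}\sin^2\pi z\;|\psi(x-\al)-\psi(y-\al)|,\qquad\psi=\Ga'/\Ga,
$$
because $\psi(x-\al)-\log|x|$ tends to $0$ at $+\infty$ and to $-\pi\cot\pi z$ at $-\infty$.

By Step 1 and convergence of Riemann sums, $f_+^2$ and $f_-^2$ are the same for $M$ and $M'$. The ratio of the coefficients of $t^4$ and $t^2$ in $f_+^2$ is $\delta^2/12$, so $\delta^2$ is the same. The analytic function $f_-$ is the same up to sign. Its even and odd parts determine $(\cos\pi\sigma,\sin\pi\sigma)$ up to a nonzero factor, and so determine $\sigma$ modulo $\Z$. Therefore $\{\zeta,\zeta'\}=\{z+j,z'+j\}$ for some $j\in\Z$.

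\smallskip

\emph{Step} 3. It remains to show that $j=0$. We use the rigidity argument of Ghosh and Peres \cite{GP}, which was applied to the gamma kernel in \cite{Bu-rigid}. By the asymptotics above, there is $\vartheta<1$ such that $K(x,y)^2\le C|y/x|^\vartheta(x-y)^{-2}$ for $|x|<|y|$. Let $\phi_L(x)=\max(0,1-L^{-1}\log|2x|)$. Since $K$ is a projection, the variance of $\sum_{x\in\om}\phi_L(x)$ under $M$ is $\frac12\sum_{x,y}(\phi_L(x)-\phi_L(y))^2K(x,y)^2$. This is at most
$$
\frac C{L^2}\sum_{|x|<e^L}\ \sum_{|y|>|x|}\frac{|y/x|^\vartheta\log^2|y/x|}{(|y|-|x|)^2}\le\frac{C'}{L^2}\sum_{|x|<e^L}\frac1{|x|}=O(L^{-1}).
$$
Hence, for $M$-almost every $\om$,
$$
\mathcal N(\om):=\lim_{n\to\infty}\sum_x\phi_{n^2}(x)\big(\one_{x\in\om}-K(x,x)\big)=0.
$$
Deleting a particle lowers $\mathcal N$ by $1$. By symmetry we may assume $j\ge0$. For any set $P$ of $j$ sites, Theorem \ref{higher} shows that the restriction of $M'$ to $\{P\cap\om=\varnothing\}$ is equivalent to $R_{P,\varnothing}M$. These events cover $\Oms$, so $\mathcal N=-j$ almost surely under $M'$. As $M$ and $M'$ are not mutually singular, $j=0$.
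\end{proof}

\end{document}
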